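\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\begin{document}

\title{On spectra of uniform matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex square matrix is called \textit{uniform} if all its entries have the same modulus, and it is called \textit{apportionable} if it is similar to a uniform matrix. We prove that $A$ is apportionable whenever $q(A)$ has rank at least two for every polynomial $q$ of degree two, and we describe all apportionable $3\times 3$ matrices. In particular, any family of $n\geqslant 3$ complex numbers is the spectrum of a uniform $n\times n$ matrix.
\end{abstract}

\maketitle

Which spectra, and which Jordan forms, are possible for a complex matrix whose entries all have the same modulus? The study of this question was started by Clark, Curtis, Gnang, and Hogben~\cite{CCGH}, who related it to Hadamard matrices, equiangular lines, and graceful labelings of graphs. They showed that every matrix of rank one is apportionable, while some $2\times2$ matrices are not. Baker, Curtis, Miller, and Pungello~\cite{BCMP} proved that an $n\times n$ matrix is apportionable if it is nilpotent or has rank at most $n/2$. They also classified the apportionable matrices of order two, and they did so in part for order three.

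This paper answers the question on spectra and completes the classification in order three. The question on Jordan forms is not settled in full, but we reduce it to a narrow family of matrices, which is described at the end of the paper. Our main result is the following.

\smallskip

\textit{Let $A$ be a complex $n\times n$ matrix such that $\operatorname{rank} q(A)\geqslant2$ for every polynomial $q$ of degree two. Then, for every sufficiently large $\kappa$, the matrix $A$ is similar to a matrix all of whose entries have modulus $\kappa$.}

\smallskip

The assumption holds, for instance, whenever the minimal polynomial of $A$ has degree at least four. The proof has two steps. We first build a smaller matrix in which some rows are uniform and the other rows have prescribed diagonal entries. This step is in the spirit of the results of Fillmore~\cite{Fil} and Zaballa~\cite{Zab}, although we do not use them. Then we split each of the other rows into uniform rows, and we control the Jordan form with the relation between $PQ$ and $QP$ that goes back to Flanders~\cite{Fla}.

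Let us call a complex number of modulus one a \textit{unit}. For any $c\geqslant2$, \textit{every number $z$ with $|z|<2$ is a sum of $c$ units, the first two of which are distinct}. This is clear for $c=2$. The case $c=3$ reduces to $c=2$ if we subtract a unit nearest to $z$, and we pass from $c$ to $c+2$ by appending $1$ and $-1$.

We fix $A$ as above and put $C=A/\kappa$, so our goal is to show that $C$ is similar to a matrix of units. The symbol $o(1)$ will refer to $\kappa\to\infty$. Let $f_1,\ldots,f_{g+e}$ be the non-constant invariant factors of $C$, each divisible by the next one. Their degrees do not depend on $\kappa$, and we write them as
$$k_1+2,\,\ldots,\,k_g+2,\,\underbrace{1,\ldots,1}_{e},\qquad k_1\geqslant\ldots\geqslant k_g\geqslant0.$$
Here $g\geqslant1$ because $C$ is not scalar. Let $\lambda$ be a root of $f_{g+e}$. If $q$ is a quadratic divisor of $f_g$ with $q(\lambda)=0$, then $q(C)$ has rank $\ell=k_1+\ldots+k_g$. Our assumption therefore gives $\ell\geqslant2$, and in particular $k_1\geqslant1$.

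The restriction of $C$ to the image of $C-\lambda I$ is similar to the multiplication by $t$ on the space
$$V=V_1\oplus\ldots\oplus V_g,\qquad V_a=\mathbb{C}[t]\big/\big(f_a/(t-\lambda)\big),$$
which has dimension $r=\ell+g$. We identify $V_a$ with the polynomials of degree at most $k_a$, and we denote the element $t^{k_a}$ of $V_a$ by $y_a$. Since all the eigenvalues of $C$ are $o(1)$, we have
\begin{equation}\label{top}
ty_a=\tau_ay_a+p_a,
\end{equation}
where $p_a\in V_a$ has degree less than $k_a$, and both $\tau_a$ and the coefficients of $p_a$ are $o(1)$. The multiplication by $t$ has trace $\tau_1+\ldots+\tau_g$.

Write $\lambda=b+b'$ with distinct units $b,b'$, and define $\delta$ as $\lambda$ minus the sum of the first $e+2$ terms of the sequence $b,b',b,b',\ldots$. We have $|\delta|\leqslant1+o(1)$. Consider the index sets
$$S=\{(a,i):\ 1\leqslant a\leqslant g,\ 1\leqslant i\leqslant k_a\},\qquad T=\{1,\ldots,g\}.$$
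For all large $\kappa$, we are going to find a basis $(x_j)_{j\in S\cup T}$ of $V$ with the following properties. If $M$ is the $r\times r$ matrix whose $j$th row lists the coordinates of $tx_j$ in this basis, then
\begin{itemize}
\item[(i)] the rows of $M$ indexed by $S$ consist of units;
\item[(ii)] the entries in the rows indexed by $T$ have moduli less than two;
\item[(iii)] $M_{11}=\delta$, and $M_{aa}=0$ for $a=2,\ldots,g$.
\end{itemize}

We begin by selecting the parameters of this basis. As $\ell\geqslant2$, there are units $d_{a,i}$, one for each $(a,i)\in S$, such that
\begin{equation}\label{trace}
\sum_{(a,i)\in S}d_{a,i}=\tau_1+\ldots+\tau_g-\delta.
\end{equation}
Next, we put $\eta=1/(2n^2)$ and look at the $g$ units $w$ with arguments $\eta,2\eta,\ldots,g\eta$. For each $a\geqslant2$ with $k_a\geqslant1$, at most one of them brings the argument of $wd_{a,1}/d_{1,1}$ closer than $\eta/2$ to a multiple of $\pi$. There are fewer than $g$ such indices $a$, so we can choose a $w$ for which this never happens. This choice may depend on $\kappa$, but $|w-1|$ stays bounded away from zero, and $\ell\,|w-1|\leqslant1/2$.

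Now consider, for each $a\geqslant2$, the equation
\begin{equation}\label{uv}
d_{1,1}(u_a-1)+wd_{a,1}(1-\overline{v_a})=w\tau_a-\tau_1.
\end{equation}
If $k_a\geqslant1$, we regard the left-hand side as a map from pairs of units $(u_a,v_a)$ to $\mathbb{C}$. It vanishes at $(1,1)$, and its Jacobian with respect to the arguments of $u_a,v_a$ is at least $\sin(\eta/2)$ in absolute value there. The right-hand side is $o(1)$, so the inverse function theorem gives a solution in units $u_a=1+o(1)$ and $v_a=1+o(1)$. If $k_a=0$, then there is no $v_a$, and the terms containing it are to be omitted, both in~\eqref{uv} and below. In this case, the equation determines a number $u_a=1+o(1)$, which need not be a unit. We also set $v_1=1$.

Let $\rho_1$ be the row vector indexed by $S\cup T$ with all entries equal to one. For $a\geqslant2$, we obtain $\rho_a$ from $\rho_1$ by putting $w$ in position $a$, putting $u_a$ in position $(1,1)$, and putting $v_a$ in position $(a,1)$. Thus $\rho_a$ consists of units whenever $k_a\geqslant1$.

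We are ready to define the basis. For each $a$ with $k_a\geqslant1$, we introduce the polynomials $x_{a,1},\ldots,x_{a,k_a}\in V_a$ by the identities
\begin{equation}\label{chain}
tx_{a,1}=d_{a,1}\overline{v_a}\,y_a,\qquad
tx_{a,i+1}=d_{a,i+1}\big(y_a+(w-1)\,\rho_a(a,i)\,x_{a,i}\big)
\end{equation}
in $\mathbb{C}[t]$. By induction, $x_{a,i}$ has degree less than $k_a$, its coefficients are bounded, and its lowest term is $t^{k_a-i}$ times a number of modulus $|w-1|^{i-1}$. In particular, the divisions by $t$ required in~\eqref{chain} are possible. It also follows that $x_{a,1},\ldots,x_{a,k_a}$ is a basis of the polynomials of degree less than $k_a$, and that the transition matrices between this basis and the monomial one are bounded. Hence $p_a$ is a linear combination of $x_{a,1},\ldots,x_{a,k_a}$ with coefficients $o(1)$.

The remaining vectors $x_1,\ldots,x_g$ are defined by the conditions $y_a=\sum_j\rho_a(j)x_j$, where $a\in T$. Explicitly, we take
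\begin{equation}\label{rest}
(w-1)\,x_a=y_a-y_1-(u_a-1)x_{1,1}-(v_a-1)x_{a,1}
\end{equation}
for $a\geqslant2$, and $x_1$ is $y_1$ minus the sum of all the other $x_j$'s. The span of the $r$ vectors $x_j$ contains every $x_{a,i}$ and every $y_a$, so they form a basis of $V$. In this basis, $y_a$ has the coordinate vector $\rho_a$. By~\eqref{top}, the coordinates of $ty_a$ are $o(1)$, and those indexed by $T$ are the same as in $\tau_a\rho_a$.

Let us read off the matrix $M$. According to~\eqref{chain}, its row $(a,1)$ is $d_{a,1}\overline{v_a}\rho_a$, and its row $(a,i+1)$ is $d_{a,i+1}\rho_a$ with the entry in position $(a,i)$ multiplied by $w$. This proves~(i). We also see that the diagonal entry of the row $(a,i)$ equals $d_{a,i}$, and that every entry of this row differs from $d_{a,i}$ by at most $|w-1|+o(1)$. For $a\geqslant2$, we multiply~\eqref{rest} by $t$ and get
$$(w-1)\,tx_a=ty_a-ty_1-d_{1,1}(u_a-1)\,y_1-d_{a,1}(1-\overline{v_a})\,y_a.$$
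Therefore, all the entries in the row $a$ are $o(1)$, and
$$(w-1)M_{aa}=w\tau_a-\tau_1-d_{1,1}(u_a-1)-wd_{a,1}(1-\overline{v_a}),$$
which is zero by~\eqref{uv}. Since $M$ has trace $\tau_1+\ldots+\tau_g$, the equality~\eqref{trace} gives $M_{11}=\delta$, and~(iii) follows. Finally, the sum of all the rows of $M$ is the coordinate vector of $ty_1$, so it is $o(1)$. Consequently, every entry in the row $1$ has modulus at most
$$\Big|\sum_{(a,i)\in S}d_{a,i}\Big|+\ell\,|w-1|+o(1)\leqslant\frac32+o(1),$$
and we obtain~(ii).

Now we fix a large $\kappa$ and expand $M$ to an $n\times n$ matrix. As $n=\ell+2g+e$, we can partition $\{1,\ldots,n\}$ into classes $K_j$, with $j\in S\cup T$, so that
$$|K_s|=1\ \mbox{ for } s\in S,\qquad |K_1|=e+2,\qquad |K_2|=\ldots=|K_g|=2.$$
Let $Q$ be the $r\times n$ matrix whose $j$th row is the indicator vector of $K_j$. We define an $n\times r$ matrix $P$ as follows. For $s\in S$, the only row of $P$ in $K_s$ is the $s$th row of $M-\lambda I$. For $a\in T$, the entries of $P$ in the rows $K_a$ and the column $a$ are $-b,-b',-b,\ldots$. The entries in the rows $K_a$ and any other column $j$ are units with sum $M_{aj}$, the first two of which are distinct; they exist by~(ii). The property~(iii) shows that $QP=M-\lambda I$.

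The matrix $B=\lambda I+PQ$ consists of units. Indeed, for $s\in S$, the row of $B$ in $K_s$ is the $s$th row of $M$ with some entries repeated, so~(i) applies. In any other row of $B$, the off-diagonal entries are units taken from $P$, and the diagonal entry is either $\lambda-b=b'$ or $\lambda-b'=b$.

We still need to make sure that $P$ has rank $r$. Let $\Delta_a$ be the difference of the first two rows of $P$ in $K_a$, where $a\in T$. Every entry of $\Delta_a$ is non-zero, and we can change its sign by exchanging the two corresponding entries of $P$. Such an exchange does not affect $QP$, and $B$ remains a matrix of units. The nullity $m$ of $M-\lambda I$ is at most $g$ because $V$ is a sum of $g$ cyclic spaces. Consider the determinant formed by $r-m$ independent rows of $M-\lambda I$ and $m$ rows of variables. It is a non-zero polynomial of degree at most one in each variable, so it cannot vanish everywhere on a product of two-element sets. Thus we can choose the signs so that $\Delta_1,\ldots,\Delta_m$ and the rows of $M-\lambda I$ span $\mathbb{C}^r$. All these vectors lie in the row space of $P$, so $\operatorname{rank}P=r$.

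Since $Q$ has rank $r$ as well, the image of $B-\lambda I$ is the column space of $P$. The equality $BP=PM$ shows that the restriction of $B$ to this image is similar to $M$. Every matrix is similar to its transpose, so $M$ is also similar to the restriction of $C$ to the image of $C-\lambda I$. Passing to such a restriction shortens each Jordan block with eigenvalue $\lambda$ by one and keeps the other blocks. Hence $B$ and $C$ have the same Jordan blocks, except possibly for the number of the $1\times1$ blocks with eigenvalue $\lambda$. These numbers agree too because both matrices have order $n$. So $A$ is similar to $\kappa B$, and our main result is proved.

This result says nothing about $3\times3$ matrices, which we treat with the nilpotent-Jacobian method of~\cite{DJOD}. Given units $d_1,d_2,d_3,z_1,z_2,z_3,c,c'$ with $cc'=z_1z_2z_3$, the uniform matrix
$$N=\begin{pmatrix}
d_1&1&z_2/c\\
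z_3&d_2&1\\
c&z_1&d_3
\end{pmatrix}$$
has the characteristic polynomial $t^3-\sigma_1t^2+\sigma_2t-\sigma_3$, where
$$\sigma_1=\sum_i d_i,\qquad \sigma_2=\sum_{i<j}d_id_j-\sum_i z_i,\qquad \sigma_3=d_1d_2d_3-\sum_i d_iz_i+c+c'.$$
Let $\omega$ be a primitive cube root of unity. At the point $d_i=z_i=\omega^{i-1}$, $c=\omega$, $c'=\omega^2$, the matrix $N$ is nilpotent, and it has rank two because $d_1d_2\neq z_3$. Therefore, $N$ is non-derogatory at all nearby points.

The map $(\sigma_1,\sigma_2,\sigma_3)$ is a submersion to $\mathbb{C}^3$ at this point, as can be seen in three steps. First, the variations of the $d_i$'s move $\sigma_1$ in every direction. Second, with the $d_i$'s and $c$ fixed, the variations of the $z_i$'s move $\sigma_2$ in every direction. Third, we can fix the $d_i$'s, vary $c$ and $c'$ freely, and put $z_i=\theta\omega^{i-1}$, where $\theta$ is the cube root of $cc'$ close to one. Then $\sigma_1=\sigma_2=0$, and $\sigma_3=1+c+c'$ moves in every direction. We conclude that every monic cubic close enough to $t^3$ is the characteristic polynomial of a non-derogatory matrix of units. Applying this to $A/\kappa$, we see that every non-derogatory $3\times3$ matrix $A$ is apportionable.

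A derogatory $3\times3$ matrix has the form $A=\lambda I+R$ with $\operatorname{rank}R\leqslant1$. Such matrices are easy to handle in any order $n\geqslant3$ (compare with~\cite{BCMP,CCGH}), and we include the argument for completeness. They are apportionable if $\lambda=0$ by the rank-one result of~\cite{CCGH}, so let $\lambda\neq0$. Suppose that $A$ is similar to a matrix $B$ whose entries have modulus $\kappa$, and put $E=B-\lambda I$. We have $E_{ii}E_{jk}=E_{ik}E_{ji}$ for distinct $i,j,k$, so $|B_{ii}-\lambda|=\kappa=|B_{ii}|$. This means that $\operatorname{Re}(B_{ii}/\lambda)=1/2$, and hence $\operatorname{Re}(\operatorname{tr}A/\lambda)=n/2$. Conversely, this equality implies that $\operatorname{tr}R\neq0$, so $A$ is similar to $\lambda I+(\operatorname{tr}R/n)J$, where $J$ is the all-ones matrix. The same equality shows that the latter matrix is uniform.

Thus \textit{a $3\times3$ matrix $A$ fails to be apportionable if and only if there is a $\lambda\neq0$ such that $\operatorname{rank}(A-\lambda I)\leqslant1$ and $\operatorname{Re}(\operatorname{tr}A/\lambda)\neq3/2$}. Also, every companion matrix of order at least three is apportionable: we have just dealt with order three, and the main result covers the larger orders. Therefore, \textit{any family of $n\geqslant3$ complex numbers is the spectrum of a uniform $n\times n$ matrix}, and the common modulus of the entries can be any sufficiently large number. The bound on $n$ cannot be improved. If a $2\times2$ matrix $B$ with entries of modulus $\kappa$ has a double eigenvalue, then $(B_{11}-B_{22})^2=-4B_{12}B_{21}$. This gives $|B_{11}-B_{22}|=2\kappa$, so $B_{22}=-B_{11}$, and the eigenvalue is zero.

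The matrices of order $n\geqslant4$ not covered by our main result are those with $\ell\leqslant1$. Their invariant factors have degrees at most two, except that one of them may have degree three. For each $n$, their similarity classes form finitely many families with at most three parameters. As we saw above, some of these matrices are apportionable and some are not, and we do not know a complete criterion for them. Our construction breaks down at~\eqref{trace}: the diagonal entries of $B$ in the classes $K_1,\ldots,K_g$ are forced to equal $b$ or $b'$, and fewer than two further units cannot make up an arbitrary trace.

\end{document}
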